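\documentclass{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The boundary of the trapped region and of its refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayward arranged seven refinements of trapped spheres in a hierarchy, conjecturing that suitably refined trapped surfaces would cover a region bounded by a trapping horizon. Here the regions themselves are studied, with no symmetry imposed on the surfaces. In any space-time, and without energy conditions, each of the five weaker refinements covers exactly the same region as unrefined trapped surfaces. For a class of spherically symmetric collapses, including Vaidya, this region is determined exactly away from the centre. Its boundary is the hypersurface of constant Kodama time which Bengtsson and Senovilla identified as a barrier, and which had been thought not to be sharp. The surfaces which fill the region are embedded topological spheres, made of many nearly round sheets joined by catenoidal necks. Finally, involute and minimal trapped surfaces are shown to cross the horizon of weakly accreting Vaidya black holes. Thus none of the seven refinements confines trapped surfaces to the inside of the spherically symmetric trapping horizon.
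\end{abstract}
\maketitle

\section{Introduction}
Closed trapped surfaces \cite{Pen} are the standard quasi-local sign of a black hole, so it is natural to ask where they occur. Let $\mathcal T$ be the union of all closed future trapped surfaces in a space-time. Even in the Vaidya solution, $\mathcal T$ extends outside the spherically symmetric trapping horizon and can enter flat regions \cite{BS1,BS2}, although it does not fill the event horizon \cite{Ben}.

Two problems result. The first is to locate the boundary of $\mathcal T$. Bengtsson and Senovilla \cite{BS2} found a hypersurface $\Sigma$ of constant Kodama time which no closed trapped surface can reach. Dotti \cite{Dot1,Dot2} has since extended such barriers to other dimensions and codimensions. The known examples of trapped surfaces leave a gap above $\Sigma$ \cite{BS1,ABS,BJS}, and it was argued in Ref.~\cite{ABS} that some gap must remain.

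The second problem is whether a stronger notion of trapping would restore the horizon as the boundary. For this purpose Hayward \cite{H1} proposed seven refinements: involute, minimal, somehow involute, outer, anyhow increasingly, increasingly and somehow increasingly trapped. His main result was that, for round spheres and under the null energy condition (NEC), each implies the next. He then extended the definitions to general surfaces, adding an eighth, doubly outer \cite{H2}. The regions they cover were not determined. To my knowledge both problems have remained open.

This article proves the following.
\begin{enumerate}
\item In any space-time, every refinement other than involute and minimal covers all of $\mathcal T$ (Propositions 1 and 2).
\item The barrier $\Sigma$ is sharp. In Vaidya collapse, and in a wider class of spherically symmetric space-times, every off-centre point beyond $\Sigma$ lies on an embedded trapped surface of spherical topology (Propositions 3--5). This locates the boundary of $\mathcal T$, and so also the boundary for each of the above refinements.
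\item Involute and minimal trapped surfaces can also cross the horizon (Proposition 6).
\end{enumerate}

Several ideas are borrowed. Matching logarithmic singularities to small catenoids is the method of Kapouleas's doubling constructions \cite{Kap}. Moving outwards by pieces almost tangent to spheres was suggested by Nadirashvili's minimal surfaces \cite{Nad}, and corrugation goes back to Nash \cite{Nash}. Perturbing a marginal surface across the horizon is due to Galloway and Wald, as reported in Ref.~\cite{ABS}; see also Ref.~\cite{BS2}. No existence theorem from these works is needed.

Section II recalls the refinements, and Section III treats the weaker ones. Section IV contains the main construction. Section V uses it to find the boundary, which Section VI makes explicit for Vaidya and Oppenheimer-Snyder black holes. Section VII treats involute and minimal trapped surfaces, and Section VIII summarizes.

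\section{Refined trapped surfaces}
Space-times are smooth, four-dimensional and time-oriented. Unless stated otherwise, a surface $S$ is smooth, connected, closed, spatial and embedded, with future null normals $\ell_\pm$ satisfying $g(\ell_+,\ell_-)=-1$. Let $\theta_\pm$ and $\sigma_\pm$ be the traces and trace-free parts of the null second fundamental forms. Let $\mathcal K$ be the Gaussian curvature, and put $\omega(X)=-g(\ell_-,\nabla_X\ell_+)$. Trapped will mean future trapped, $\theta_\pm<0$, so that
\begin{equation}
H=-\theta_-\ell_+-\theta_+\ell_-
\end{equation}
is future temporal. Its dual is $H_*=\theta_+\ell_--\theta_-\ell_+$. For any space-time function $f$, the Laplacian on $S$ is
\begin{equation}\label{lap}
\Delta f=\mathrm{tr}_S\nabla\nabla f-H\cdot df.
\end{equation}

The refinements involve normal derivatives of $H$, which Ref.~\cite{H2} computes in a dual-null foliation containing $S$. Such a foliation has generators $a_\pm\ell_\pm$ on $S$, where the lapses $a_\pm$ are arbitrary positive functions. By the cross-focusing equation (see e.g.\ Ref.~\cite{BF}), the two surface curvatures of Ref.~\cite{H2} are
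\begin{equation}\label{K}
K_\pm=\frac{-2\Delta a_\mp\pm4\,\omega\cdot da_\mp}{a_\mp}\pm2\,\mathrm{div}\,\omega-2|\omega|^2+2\mathcal K+\theta_+\theta_--2G(\ell_+,\ell_-),
\end{equation}
where $G$ is the Einstein tensor. For a round sphere of radius $r$ with constant lapses, $K_\pm=4\kappa/r$, where $\kappa$ is the surface gravity. Put
\begin{equation}\label{IJ}
W_\pm=\frac{\theta_\mp}{\theta_\pm}\left(|\sigma_\pm|^2+G(\ell_\pm,\ell_\pm)\right),\qquad
I_\pm=K_\pm-2W_\pm,\qquad
J_\pm=K_\mp+2\theta_+\theta_-+2W_\pm.
\end{equation}
For $\zeta=\zeta^+\ell_++\zeta^-\ell_-$, Lemmas 4 and 3 of Ref.~\cite{H2} state that
\begin{equation}
-2\zeta^aH_*^b\nabla_bH_{*a}=\sum_\pm\zeta^\pm|\theta_\pm|I_\pm,\qquad
-\zeta\cdot d\,g(H,H)=\sum_\pm\zeta^\pm|\theta_\pm|J_\pm.
\end{equation}
Hayward requires one of these expressions to be positive for all future causal normal $\zeta$, for $\zeta=H$, or for some future causal normal field $\zeta$. His conditions therefore take the following form.

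Definition 1. A trapped surface has one of the properties in the table if, for some choice of lapses, the corresponding condition holds at each of its points.
\begin{center}
\begin{tabular}{c|c|c|c}
 & both positive & positive sum & at least one positive\\ \hline
$I_\pm$ & involute & minimal & somehow involute\\
$K_\pm$ & doubly outer & outer & \\
$J_\pm$ & anyhow increasingly & increasingly & somehow increasingly
\end{tabular}
\end{center}

The phrase ``for all variations'' in Ref.~\cite{H2} is thus read as referring to all $\zeta$. If it referred to all lapses, no surface would qualify, even in a Schwarzschild black hole, since $\Delta a_\mp/a_\mp$ can be made arbitrarily large at a point. For round spheres with constant lapses, the table gives the conditions of Ref.~\cite{H1}.

\section{Outer and increasingly trapped surfaces}
A fine corrugation in a time direction can create a large amount of shear while keeping both expansions negative. This suffices to make $K_\pm$ positive.

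Proposition 1. {\em Let $S$ be a trapped surface in any space-time, and let $p\in S$. There are surfaces through $p$, diffeomorphic and arbitrarily $C^1$-close to $S$, which are both doubly outer trapped and anyhow increasingly trapped.}

Proof. The geodesics along a future unit temporal normal of $S$ rule a temporal hypersurface with metric $-dt^2+\gamma_t$ and unit normal $\nu$. For a spatial graph $t=\phi$ in it, with future unit normal $u$ tangent to the hypersurface, take $\ell_\pm=(u\pm\nu)/\sqrt2$. Both $\omega$ and the second fundamental form along $\nu$ are then components of the second fundamental form of the hypersurface. Hence they are smooth functions of position, $\phi$ and $d\phi$. The second fundamental form along $u$ is $(1-|d\phi|^2)^{-1/2}\nabla^2\phi$ plus another such function, where $\nabla^2$ is the Hessian of $\gamma_0$.

Let $f$ be a Morse function on $S$ with $f(p)=0$. Fix $\epsilon>0$ with $\epsilon|df|^2\le\frac12|\theta^0_\pm|$, where the label 0 refers to $S$. Take a smooth function $\Phi$ of period 1 with $\Phi(0)=0$ and $\Phi''\le\epsilon$. The mean value $Z$ of $(\Phi'')^2$ can be made as large as desired, by concentrating the negative part of $\Phi''$. Set
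\begin{equation}
\phi=\delta^2\Phi(f/\delta),\qquad q=\Phi''(f/\delta)|df|^2.
\end{equation}
As $\delta\to0$ with $\Phi$ fixed, $\phi\to0$ in $C^1$ and $\nabla^2\phi=\Phi''\,df\otimes df+o(1)$. Therefore
\begin{equation}
\theta_\pm=\theta_\pm^0+\frac q{\sqrt2}+o(1),\qquad
\left|2\sigma_+\cdot\sigma_--\tfrac12q^2\right|+|\mathrm{div}\,\omega|\le C(1+|q|),\qquad|\omega|\le C.
\end{equation}
Here and below the constants are independent of $\Phi$, provided that $\delta$ is small enough for the given $\Phi$. In particular $\theta_\pm\le\frac12\theta_\pm^0$, so the graph is trapped. Since $\theta_+-\theta_-$ is bounded, so are the ratios $\theta_\mp/\theta_\pm$.

By the Gauss equation, $2\mathcal K+\theta_+\theta_--2\sigma_+\cdot\sigma_-$ is twice the space-time sectional curvature of the tangent plane, which is bounded. With $a_+=a_-=e^w$, there is consequently a constant $C_0$ such that
\begin{equation}\label{Kbound}
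W_\pm\ge-C_0,\qquad K_\pm\ge-2\Delta w-2|dw|^2-C_0|dw|-C_0+\tfrac14q^2.
\end{equation}
Choose a smooth function $h$ with $dh=0$ and $-2\Delta h>3C_0$ at the finitely many critical points of $f$. Let $Y$ be a periodic solution of $8Y''=(\Phi'')^2-Z$, and put
\begin{equation}
w=h+\delta^2|df|^2Y(f/\delta).
\end{equation}
The induced metric tends to $\gamma_0$ in $C^1$. So $dw=dh+o(1)$ and $\Delta w=\Delta h+(q^2-Z|df|^4)/8+o(1)$, and (\ref{Kbound}) gives
\begin{equation}
K_\pm\ge-2\Delta h-2|dh|^2-C_0|dh|-C_0+\tfrac14Z|df|^4+o(1).
\end{equation}
Apart from the $o(1)$ term, the right side exceeds $2C_0$ near the critical points by the choice of $h$, and elsewhere if $Z$ is large. Fixing such a $\Phi$ and then taking $\delta$ small gives $K_\pm>2C_0$. Then $J_\pm>0$ by (\ref{IJ}).

The remaining weak condition needs no deformation.

Proposition 2. {\em Every trapped surface is somehow involute trapped.}

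Proof. Take $f$ as above, and periodic functions $Y_\pm$ with $\min(Y_+'',Y_-'')\le-1$ everywhere. With $\log a_\mp=h+\delta^{3/2}Y_\pm(f/\delta)$, equations (\ref{K}) and (\ref{IJ}) give
\begin{equation}
I_\pm\ge-2\Delta h-2|dh|^2-C|dh|-C-2\delta^{-1/2}Y_\pm''|df|^2+o(1),
\end{equation}
where $C$ depends only on $S$. Choose $h$ with $dh=0$ and $-2\Delta h>C$ at the critical points of $f$. Then $\max(I_+,I_-)>0$ everywhere for small $\delta$.

Thus each property in the table, except perhaps involute and minimal, covers exactly $\mathcal T$. The next task is to find $\mathcal T$.

\section{Trapped trees of spheres}
Consider a spherically symmetric space-time with area radius $r$. Let $\gamma$ be a compact embedded spatial curve in the two-dimensional space of round spheres, with $r>0$, unit tangent $n$ and future unit normal $u$. It defines a spatial slice, whose metric can be written as $r^2(dx^2+d\Omega^2)$ with $\partial_x=rn$. The second fundamental form of the slice has a radial eigenvalue $\chi_1=g(\nabla_nu,n)$ and a double eigenvalue $\chi_2=u\cdot dr/r$. Put
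\begin{equation}
c=2n\cdot dr,\qquad\beta=-2u\cdot dr,\qquad\lambda=-r(\chi_1+\chi_2).
\end{equation}

Lemma 1. Let a surface immersed in the slice have unit normal $\nu$ and mean curvature $h=\mathrm{div}\,\nu$ with respect to the product metric $dx^2+d\Omega^2$, and put $s=1-(\nu^x)^2$. The surface is trapped if and only if
\begin{equation}\label{trap}
|h+c\nu^x|<\beta(1-s)+\lambda s.
\end{equation}

Proof. By conformal rescaling, its mean curvature in the slice is $(h+c\nu^x)/r$. Its expansion along $u$ is $2\chi_2+(\chi_1-\chi_2)s=-(\beta(1-s)+\lambda s)/r$. The null expansions are proportional to the latter plus or minus the former.

Definition 2. The curve $\gamma$ is {\em admissible} if $u\cdot dr<0$ and $(u-n)\cdot dr<0$ along it, and its final point is a trapped sphere.

Equivalently, $\beta>0$ and $c>-\beta$ throughout, while $|c|<\beta$ at the end. There is no condition on $\chi_1$.

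Proposition 3. {\em Every point of the slice over an admissible curve lies on a smooth embedded trapped surface diffeomorphic to a sphere.}

The idea is that an untrapped sphere can be made trapped by pulling it outwards with many small necks. Each neck is attached to a separate sphere slightly further along $\gamma$. That sphere carries only a small load, and is supported in the same way. After finitely many generations the spheres are trapped without support.

Proof. Admissibility is an open condition, so $\gamma$ may be extended slightly. Assume then that $x\in[x_-,x_+]$, with the given point at $x=0$ in the interior. Choose a smooth function $b(x)>0$, a number $x_*\in(0,x_+)$ and $\epsilon>0$ such that
\begin{equation}\label{margin}
|c-b|\le\beta-3\epsilon\quad\hbox{on }[x_-,x_+],\qquad|c|\le\beta-3\epsilon\quad\hbox{on }[x_*,x_+].
\end{equation}
The small parameter is $\delta$, with $1/\delta$ an integer. Write $L=\log(1/\delta)$ and $N=2/\delta^2$.

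{\em Step 1: potentials.} Cut each hemisphere of the unit sphere along the circles $|\cos\vartheta|=1-k^2\delta^2$, $k=1,\dots,1/\delta$. Cut the $k$th zone into $2k-1$ equal sectors. This gives $N$ cells of area $2\pi\delta^2$ and diameter $O(\delta)$. The $j$th cell contains a disc of radius $c_0\delta$ about some point $p_j$, where $c_0>0$ is an absolute constant.

Let $A$ be large. Let $\phi_j\ge0$ be congruent smooth radial bumps about the $p_j$, with support radius $A\delta$ and integral $2\pi\delta^2$, such that $\phi_j=O(A^{-2})$ and $|d\phi_j|=O(A^{-3}\delta^{-1})$. If each bump were averaged over all positions of its centre in its cell, their sum would be exactly 1. The averaging changes each by $O(A^{-3})$, and only $O(A^2)$ of them contribute at any point. Hence, uniformly for small $\delta$,
\begin{equation}\label{sum}
\sum_j\phi_j=1+O(1/A).
\end{equation}
Let $\Gamma_j$ be the radial function about $p_j$ which vanishes outside the support of $\phi_j$ and solves $\Delta\Gamma_j=\phi_j$ away from $p_j$. In terms of the distance $\rho$ from $p_j$,
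\begin{equation}\label{Gamma}
\sin\rho\,\frac{d\Gamma_j}{d\rho}=-\delta^2+\int_0^\rho\phi_j\sin\rho'\,d\rho'.
\end{equation}
Thus $\Gamma_j\ge0$, with singular part $\delta^2\log(\delta/\rho)$.

{\em Step 2: sheets.} Starting from $x_0=x_-/2$, define
\begin{equation}
b_i=b(x_i),\qquad e_i=b_i\delta^2,\qquad y_i=e_i\log(2\delta/e_i),\qquad x_{i+1}=x_i+2y_i.
\end{equation}
Note that $y_i=e_i(L+O(1))$. Stop at the first index $I$ with $x_I>x_*$, and set $b_I=0$ instead, and also $b_{-1}=0$. For $0\le i\le I$ consider the graph $x=X_i$, where
\begin{equation}
X_i=x_i+b_i\sum_{j=2}^N\Gamma_j-b_{i-1}\Gamma_1.
\end{equation}
It has upper poles at $p_2,\dots,p_N$ if $i<I$, and a lower pole at $p_1$ if $i>0$. By (\ref{sum}), $A$ can be fixed so that, away from the poles,
\begin{equation}\label{poisson}
|\Delta X_i-b_i|\le\epsilon.
\end{equation}

From now on, $C$ denotes positive constants independent of $\delta$ and $i$, and $\rho$ is the distance to the nearest pole. The supports of the $\Gamma_j$ have bounded overlap, so (\ref{Gamma}) gives
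\begin{equation}\label{deriv}
|dX_i|\le C(\delta+\delta^2/\rho),\qquad|\nabla^2X_i|\le C(1+\delta^2/\rho^2).
\end{equation}
It also gives $|X_i-x_i|\le C\delta^2$ for $\rho\ge c_0\delta$, while for $\rho\le c_0\delta$,
\begin{equation}\label{pole}
X_i=x_i\pm e\log(\delta/\rho)+E,\qquad|\nabla^kE|\le C\delta^{2-k}\quad(k=0,1,2).
\end{equation}
Here and below, an upper pole has the upper sign and $(e,y)=(e_i,y_i)$. A lower pole has the lower sign and $(e,y)=(e_{i-1},y_{i-1})$.

{\em Step 3: necks.} At each pole take the half-catenoid
\begin{equation}\label{cat}
x=x_i\pm\left(y-e\,\mathrm{arcosh}(\rho/e)\right)=x_i\pm e\log(\delta/\rho)+E',\qquad\rho\ge e.
\end{equation}
For $\delta^{3/2}\le\rho\le\delta^{5/4}$ one has $|\nabla^kE'|\le C\delta^6\rho^{-2-k}\le C\delta^{2-k}$ for $k=0,1,2$. Let $\xi$ be a fixed smooth cut-off function of $\log\rho/\log\delta$, equal to 0 for $\rho\le\delta^{3/2}$ and to 1 for $\rho\ge\delta^{5/4}$. Since $\Delta\log\rho$ is bounded near the pole,
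\begin{equation}\label{cut}
|d\xi|\le\frac C{L\rho},\qquad|\nabla^2\xi|\le\frac C{L\rho^2},\qquad|\Delta\xi|\le\frac C{L^2\rho^2}.
\end{equation}
Replace $E$ in (\ref{pole}) by $\xi E+(1-\xi)E'$ and delete the discs $\rho<e$. The resulting graph $x=X$ is a smooth embedded sphere with holes, denoted $P_i$. Its boundary circles are the waists of the catenoids.

Outside the catenoidal parts,
\begin{equation}
-\tfrac12b_{i-1}\delta^2L-C\delta^2\le X-x_i\le\tfrac12b_i\delta^2L+C\delta^2.
\end{equation}
So $P_i$ lies between the waist levels $x_i-y_{i-1}$ and $x_i+y_i$, and meets them only in its boundary. At the two ends, $P_0$ lies in $x\ge x_0$ and $P_I$ lies in $x\le x_I$.

To each upper waist of $P_0$ attach a copy of $P_1$, rotated so that its lower pole has the same position on the unit sphere. The two half-catenoids have the same axis, size and waist level, so they join smoothly. Attach copies of $P_2$ to all the new upper waists, and continue up to $P_I$. The pieces form a finite tree, so the result $S$ is a smoothly immersed sphere in $[x_0,x_I]\times S^2$.

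{\em Step 4: bending the slice.} Call the intervals $|x-x_i|\le\delta^2$ {\em layers}, and let $\Lambda=2\delta^{-2}L^{-3/2}$. Let $\varrho\ge0$ be a smooth bump of unit integral supported in $(-1,1)$. Define $\eta$ on $[x_0-\delta^2,x_I+\delta^2]$, vanishing at the left end, by
\begin{equation}
\eta'=-\Lambda+\sum_{i<I}2\Lambda y_i\,\delta^{-2}\varrho\left(\frac{x-x_i}{\delta^2}\right).
\end{equation}
Each bump cancels the decrease of $\eta$ over one generation, and $\Lambda y_i=O(L^{-1/2})$. Hence $|\eta|\le CL^{-1/2}$.

Extend $(u,n)$ to an orthonormal frame near $\gamma$, and replace $\gamma$ by the solution of
\begin{equation}
\frac{d\tilde\gamma}{dx}=r(n\cosh\eta+u\sinh\eta),\qquad\tilde\gamma(0)=\gamma(0).
\end{equation}
By Gronwall's inequality, $\tilde\gamma\to\gamma$ in $C^1$ as $\delta\to0$. So the new curve is embedded, and $c$ and $\beta$ change by $o(1)$. The metric of the new slice is again $r^2(dx^2+d\Omega^2)$. Its unit normal is $u\cosh\eta+n\sinh\eta$, so $r\chi_1=\eta'+O(1)$. Therefore
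\begin{equation}\label{lambda}
\lambda\ge\delta^{-2}L^{-3/2}\quad\hbox{outside the layers},\qquad
\lambda\ge-C\delta^{-2}L^{-1/2}\quad\hbox{inside them}.
\end{equation}

{\em Step 5: trapping.} Place $S$ in the new slice. The piece $P_i$ can meet only the layer about $x_i$. By (\ref{pole}) and (\ref{cat}) it does so only where $\rho\ge\delta/C$. For a graph of small slope,
\begin{equation}\label{graph}
h+c\nu^x=c-\Delta X+O\left(|dX|^2(1+|\nabla^2X|)\right).
\end{equation}
There are three zones in which to check (\ref{trap}).

(i) Suppose $\rho\ge\delta^{5/4}$. By (\ref{deriv}), $|dX|\le C\delta^{3/4}$ and $|\nabla^2X|\le C\delta^{-1/2}$, so the error in (\ref{graph}) is $O(\delta)$. By (\ref{margin}) and (\ref{poisson}), the left side of (\ref{trap}) is at most $\beta-2\epsilon+o(1)$. Outside the layer, $\lambda s\ge0$. Inside it, $s\le C\delta^2$ by (\ref{deriv}), so $\lambda s\ge-CL^{-1/2}$. The right side is therefore at least $\beta-o(1)$.

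(ii) Suppose $\delta^{3/2}\le\rho\le\delta^{5/4}$. By (\ref{pole})--(\ref{cut}), $|dX|=(1+o(1))e/\rho$ and $|\nabla^2X|\le C\delta^2/\rho^2$, while
\begin{equation}
|\Delta X|\le C\left(\frac{\delta^2}{L^2\rho^2}+\frac\delta{L\rho}+1\right)\le\frac{C\delta^2}{L^2\rho^2}.
\end{equation}
The error in (\ref{graph}) is at most $C\delta^6/\rho^4\le C\delta^3/\rho^2$. Also $s\ge\delta^4/(C\rho^2)$. Using (\ref{lambda}),
\begin{equation}
|h+c\nu^x|\le\frac{C\delta^2}{L^2\rho^2},\qquad\lambda s\ge\frac{\delta^2}{CL^{3/2}\rho^2},
\end{equation}
and the second bound is the larger when $L$ is large.

(iii) Suppose $e\le\rho\le\delta^{3/2}$. The profile (\ref{cat}) has zero mean curvature in Euclidean space. Passing to the product metric only replaces $1/\rho$ by $\cot\rho$ in the rotational principal curvature, so $h=O(\rho)$. The left side of (\ref{trap}) is thus bounded. On the other hand $s=e^2/\rho^2\ge\delta/C$, so $\lambda s\ge1/(C\delta L^{3/2})\to\infty$.

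Hence $S$ is trapped for small $\delta$, which is now fixed. Since $S$ is connected, it has a point $z_0$ with $x=0$. After a rotation, this is the given point.

{\em Step 6: embedding.} Label each copy of $P_i$ by the sequence $J=(j_1,\dots,j_i)$ of poles leading to it, and put
\begin{equation}
T_J=\sum_{k=1}^ij_k(N+1)^{-k}.
\end{equation}
Define a smooth function $T$ on $S$ as follows. On the copy $J$ it equals $T_J$, except in disjoint collars of the upper waists. In the $j$th collar it increases to $T_{(J,j)}$ and is constant near the waist. Its values on the copy $J$ lie in $[T_J,T_J+(N+1)^{-i})$, and these intervals are disjoint for different $J$ of the same length.

Count each waist as part of the piece below it. By Step 3, two distinct points of $S$ with the same image lie on copies of the same $P_i$. The copies differ, since $P_i$ is embedded. So $T$ takes different values at the two points.

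Now move each point along the normal geodesic of the slice by proper time $t(T-T(z_0))$. For small $t>0$ this stays in a tubular neighbourhood of the slice and gives an injective immersion, hence an embedding, which fixes $z_0$. It is still trapped, since trapping of a compact surface is an open condition in the $C^2$ topology. This completes the proof.

\section{The trapping boundary}
Consider a space-time which, apart from a possible regular centre, has the advanced form
\begin{equation}\label{metric}
ds^2=-e^{2\alpha}F\,dv^2+2e^\alpha dv\,dr+r^2d\Omega^2,\qquad F=1-\frac{2m}r,
\end{equation}
where $\alpha$ and $m$ are functions of $(v,r)$ and $-\partial_r$ is future-pointing. All regions in this section and the next are taken within $r>0$. The Kodama vector is $k=e^{-\alpha}\partial_v$. The curves orthogonal to it,
\begin{equation}
dr/dv=e^\alpha F,
\end{equation}
are those of constant Kodama time, and will be called Kodama curves.

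Definition 3. The region $\mathcal D$ consists of the points whose Kodama curve meets $F<0$ at the same or a later value of $v$. Its complement is $\mathcal E$.

Clearly $\mathcal E$ is closed, and $F\ge0$ on it.

Proposition 4. {\em (a) Every point of $\mathcal D$ lies on an embedded trapped surface of spherical topology.}

{\em (b) Suppose that $\partial_vm\ge0$ on $\mathcal E$. Suppose also that $\mathcal E=\{\tau\le0\}$ for a smooth function $\tau$, defined on a neighbourhood of $\mathcal E$, which is constant on Kodama curves and has $\partial_r\tau<0$. Then $\mathcal T=\mathcal D$.}

Proof. (a) If $F<0$ at the point, take the round sphere. Otherwise follow the curve $dr/dv=e^\alpha(F+\epsilon)$ from it. For small $\epsilon>0$ this also reaches $F<0$, by continuous dependence on $\epsilon$. Stop at a point where $F<0$, before $F$ first reaches $-\epsilon$. Along this curve,
\begin{equation}
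n=\frac{k+(F+\epsilon)\partial_r}{\sqrt{F+2\epsilon}},\qquad
u=\frac{k-\epsilon\partial_r}{\sqrt{F+2\epsilon}}.
\end{equation}
So $u\cdot dr<0$ and $(u-n)\cdot dr=-\sqrt{F+2\epsilon}<0$. The curve is admissible, and Proposition 3 applies.

(b) The converse is the barrier argument of Bengtsson and Senovilla \cite{BS2}, repeated for completeness. Suppose that a trapped surface $S$ contains a point of $\mathcal E$. By general position, as in Ref.~\cite{Dot2}, a small deformation fixing that point moves $S$ off the centre. The minimum of $\tau$ on the compact set $S\cap\mathcal E$ is then a local minimum on $S$.

The gradient of $\tau$ is $(\partial_r\tau)k$. At the minimum, $k$ is therefore normal to $S$, and it is future causal since $F\ge0$. For $X$ orthogonal to $k$, the metric (\ref{metric}) gives
\begin{equation}
g(\nabla_Xk,X)=e^\alpha\frac{\partial_vm}r(X\cdot dv)^2\ge0.
\end{equation}
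Since $g(H,k)<0$, equation (\ref{lap}) yields $\Delta\tau=(\partial_r\tau)\left(\mathrm{tr}_S\nabla k-g(H,k)\right)<0$. This is impossible at a minimum.

Thus the boundary of $\mathcal T$ is the barrier $\Sigma=\{\tau=0\}$. This contradicts the conclusion of Ref.~\cite{ABS} that a region to the future of $\Sigma$ must be free of trapped surfaces. The argument there is that trapped or marginally trapped surfaces cannot touch $\Sigma$. However, that does not prevent a sequence of trapped surfaces from approaching $\Sigma$ without converging to a smooth surface.

\section{Vaidya and Oppenheimer-Snyder black holes}
The Vaidya metric is (\ref{metric}) with $\alpha=0$ and $m=m(v)$. Let $m\ge0$ be smooth and non-decreasing, with $m=M>0$ for $v\ge v_1$. Define $R(v)$ by
\begin{equation}\label{R}
\frac{dR}{dv}=1-\frac{2m(v)}R,\qquad R(v_1)=2M.
\end{equation}
If $R$ reaches zero in the past, set $R=0$ at all earlier times.

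Proposition 5. {\em In this space-time, the region covered by trapped surfaces is exactly $r<R(v)$. The same holds for each refinement in Definition 1 other than involute and minimal, and it remains true if only surfaces of spherical topology are allowed.}

Proof. Where $R>0$ one has $(R-2m)'\le(R-2m)/R$. If $R-2m$ were ever negative it would remain so, contrary to (\ref{R}). Hence $R\ge2m$. A Kodama curve starting in $r\ge R$ stays there, so these points belong to $\mathcal E$.

A Kodama curve starting in $r<R$ also stays there, and $r$ does not decrease along it while $F\ge0$. It therefore either meets $F<0$ or reaches $v\ge v_1$ with $r<2M$, where again $F<0$. So $\mathcal D=\{r<R\}$.

Let $\tau$ be $2M$ minus the radius at which the Kodama curve through a point crosses $v=v_1$. This is defined and smooth near $\mathcal E$ and satisfies the hypotheses of Proposition 4(b). The claims follow from Propositions 4, 1 and 2.

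In particular, if $m=0$ for $v\le0$ and $R(0)>0$, the part of $\mathcal T$ in the flat region $v\le0$ is $t>-R(0)$, where $t=v-r$ is inertial time.

For Oppenheimer-Snyder collapse, the dust has metric $a^2(-d\eta^2+d\chi^2+\sin^2\chi\,d\Omega^2)$ with $a\propto1-\cos\eta$ and $\chi\le\chi_0<\pi/2$. In the contracting phase $\pi<\eta<2\pi$, round spheres are trapped for $\eta>2(\pi-\chi)$. The Kodama curves are the level sets of $\cos^2(\eta/2)\cos\chi$, and
\begin{equation}\label{OS}
\cos^2(\eta/2)\cos\chi=\cos^3\chi_0
\end{equation}
is known to be a past barrier for trapped surfaces \cite{BJS}. Each later Kodama curve enters the region of trapped spheres where $\cos^3\chi$ equals its level, hence at some $\chi<\chi_0$. So Proposition 4(a) applies within the smooth dust region, and the barrier (\ref{OS}) is exactly the boundary of $\mathcal T$ there.

\section{Involute and minimal trapped surfaces}
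The two strongest conditions cannot be obtained just by continuity from a marginal sphere, because $W_+$ has $\theta_+$ in its denominator. The remedy is to start from a cross-section of a Schwarzschild horizon on which $\theta_-$ is small on average.

Consider the Vaidya metric with
\begin{equation}\label{weak}
2m=1+\epsilon\mu(v),
\end{equation}
where $\mu\ge0$ is smooth and non-decreasing, with bounded derivative. Fix $v_0$. For smooth functions $V$ and $w$ on the unit sphere, put
\begin{equation}
P=1-\Delta,\qquad U=e^{V/2},\qquad\psi(v)=\int_{v_0}^v\mu'(v')e^{-v'/2}dv',
\end{equation}
and consider the embedded surface
\begin{equation}\label{surf}
v=V,\qquad r=1+\epsilon y,\qquad y=\mu(V)+U(w-\psi(V)).
\end{equation}
Normalize $\ell_+\cdot dv=1$, so that $\ell_+=\partial_v$ when $\epsilon=0$.

Lemma 2. On the surface (\ref{surf}),
\begin{equation}\label{exp}
F=\epsilon U(w-\psi(V))+O(\epsilon^2),\qquad
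\theta_+=\epsilon U(Pw-\psi(V))+O(\epsilon^2),\qquad
\theta_-=-\frac{2PU}U+O(\epsilon).
\end{equation}
Moreover $\sigma_+=O(\epsilon)$, $\omega=d\log U+O(\epsilon)$ and $\mathcal K=1+O(\epsilon)$. These estimates also hold after differentiation.

Proof. All quantities are smooth in $\epsilon$, and the formula for $F$ is immediate. At $\epsilon=0$ the surface is a cross-section of a Schwarzschild horizon with surface gravity $\frac12$. So it has the unit round metric, $\theta_+=\sigma_+=0$ and $\omega=\frac12dV$. The Vaidya connection gives
\begin{eqnarray}
\nabla\nabla v&=&r\,d\Omega^2-\tfrac12\partial_rF\,dv^2,\\
\nabla\nabla r&=&rF\,d\Omega^2+\tfrac12\partial_rF\,(2dv\,dr-F\,dv^2)+\tfrac12\partial_vF\,dv^2.
\end{eqnarray}
Applying (\ref{lap}) to $v$ at $\epsilon=0$ gives $\theta_-=\Delta V+\frac12|dV|^2-2=-2PU/U$.

Next, $\ell_+\cdot dr=F/2+O(\epsilon^2)$ and $\ell_-\cdot dr=-1+O(\epsilon)$. Applying (\ref{lap}) to $r$ then gives
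\begin{equation}
\frac{\theta_+}\epsilon=-\Delta y+dV\cdot dy+(y-\mu)\left(1+\tfrac12\Delta V-\tfrac14|dV|^2\right)-\tfrac12\mu'|dV|^2+O(\epsilon).
\end{equation}
The terms containing $y$ sum to $UP(y/U)$. The others sum to $-U\Delta(\chi(V))-\mu(V)$, where $\chi=\psi-\mu e^{-v/2}$, so that $\chi'=\frac12\mu e^{-v/2}$. Substituting $y/U=w-\chi(V)$ gives the result.

Proposition 6. {\em Suppose that $\mu$ is not constant on $[v_0,\infty)$. For all small $\epsilon>0$, the space-time (\ref{weak}) contains an involute trapped surface of spherical topology which passes through a point with $v=v_0$ and $r>2m$. It satisfies all the conditions of Definition 1 with a single pair of lapses, for which $a_+\theta_+=a_-\theta_-$.}

Proof. Fix $B>\sup_{v\ge v_0-1}\psi'(v)$. Suppose first that $V\ge v_0-1$ and $PU>0$, and define $w$ by
\begin{equation}\label{w}
Pw=\psi(V)-2B\,\frac{PU}U.
\end{equation}
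By Lemma 2, $\theta_+=-2\epsilon B\,PU+O(\epsilon^2)$, so the surface is trapped for small $\epsilon$. Take $a_+=1$ and $a_-=\theta_+/\theta_-=\epsilon BU(1+O(\epsilon))$. Since $G=\epsilon\mu'dv^2/r^2$, equations (\ref{K}) and (\ref{IJ}) give, as $\epsilon\to0$,
\begin{equation}
K_+\to2,\qquad K_-\to\frac{2PU}U,\qquad W_+\to\frac{\psi'(V)}B<1,\qquad W_-\to0.
\end{equation}
Thus $I_\pm>0$ for small $\epsilon$. Since $W_\pm\ge0$, also $K_\pm>0$ and $J_\pm>0$.

It remains to choose $U$ so that $V=v_0$ and $w>0$ at some point $z_0$, since then $F>0$ there by (\ref{exp}). The Green function $\Gamma(\rho)$ of $P$ is a positive decreasing function of distance, with unit integral and a logarithmic singularity at $\rho=0$. Let $\varrho_j\ge0$ be a smooth bump of unit integral, supported within distance $1/j$ of the antipode $z_1$ of $z_0$. Put
\begin{equation}
U_j=C_j\left(\frac1j+P^{-1}\varrho_j\right),
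\end{equation}
with $C_j>0$ chosen so that $V_j=2\log U_j$ equals $v_0$ at $z_0$. Then $PU_j>0$. Also $P^{-1}\varrho_j\ge\Gamma(\pi)$ everywhere, and its value at $z_0$ tends to $\Gamma(\pi)$. Hence $V_j\ge v_0-1$ for large $j$.

Write $\Gamma_0=\Gamma(\mathrm{dist}(z_0,\cdot))$. By (\ref{w}),
\begin{equation}\label{w0}
w(z_0)=\oint\Gamma_0\,\psi(V_j)-2B\oint\Gamma_0\,\frac{PU_j}{U_j}.
\end{equation}
On the support of $\varrho_j$, the function $\Gamma_0$ is bounded and $P^{-1}\varrho_j\ge\Gamma(2/j)$. So the second integral is at most $1/(j\Gamma(\pi))+C/\Gamma(2/j)$, which tends to zero.

Away from $z_1$, the functions $V_j$ converge to $v_0+2\log\left(\Gamma(\mathrm{dist}(z_1,\cdot))/\Gamma(\pi)\right)$, whose range is $[v_0,\infty)$. On that range $\psi$ is non-negative and not identically zero, and it is bounded on $[v_0-1,\infty)$. By dominated convergence, the first integral in (\ref{w0}) has a positive limit. Fix $j$ so large that $w(z_0)>0$, and then take $\epsilon$ small.

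The equality $a_+\theta_+=a_-\theta_-$ makes $H$ and $H_*$ parallel to the sum and difference of the two generators. So the example also applies if the variation in the minimality condition is required to be an actual deformation of the surface in the direction of $H_*$.

\section{Summary}
For individual round spheres, the seven refinements form the hierarchy of Ref.~\cite{H1}. For the regions covered by general surfaces, most of that hierarchy collapses. In every space-time, with no energy condition,
\begin{eqnarray}
\mathcal T_{\rm involute}\subseteq\mathcal T_{\rm minimal}&\subseteq&\mathcal T_{\rm somehow\ involute}=\mathcal T_{\rm doubly\ outer}=\mathcal T_{\rm outer}\nonumber\\
&=&\mathcal T_{\rm anyhow\ increasingly}=\mathcal T_{\rm increasingly}=\mathcal T_{\rm somehow\ increasingly}=\mathcal T.
\end{eqnarray}
Under the hypotheses of Proposition 4, the common boundary of the equal regions is the Kodama barrier, given for Vaidya black holes by (\ref{R}). By Proposition 6, even the smallest region in the chain can extend outside $r=2m$, in a space-time satisfying the dominant energy condition. So none of the refinements has the spherically symmetric trapping horizon as its boundary in general.

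Three matters are not settled here. The exact regions for involute and minimal trapped surfaces are not determined. Points on the central world-line are excluded from Propositions 4 and 5. Finally, the surfaces of Proposition 3 are embedded in space-time, as Refs.~\cite{BS2,H2} require, but they need not be achronal. Before the last step of the construction they lie in a spatial slice, but are only immersed. Whether trapped surfaces embedded in an achronal slice can also approach every point of the barrier remains open.

\begin{thebibliography}{99}
\bibitem{Pen}R Penrose, Phys. Rev. Lett. {\bf 14}, 57 (1965)
\bibitem{BS1}I Bengtsson \& J M M Senovilla, Phys. Rev. {\bf D79}, 024027 (2009)
\bibitem{BS2}I Bengtsson \& J M M Senovilla, Phys. Rev. {\bf D83}, 044012 (2011)
\bibitem{Ben}I Ben-Dov, Phys. Rev. {\bf D75}, 064007 (2007)
\bibitem{Dot1}G Dotti, Obstructions for trapped submanifolds (arXiv:2504.01207)
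\bibitem{Dot2}G Dotti, Convex foliations and trapped submanifolds (arXiv:2606.10910)
\bibitem{ABS}J E \AA man, I Bengtsson \& J M M Senovilla, Where are the trapped surfaces? (arXiv:0912.3691)
\bibitem{BJS}I Bengtsson, E Jakobsson \& J M M Senovilla, Trapped surfaces in Oppenheimer-Snyder black holes (arXiv:1306.6486)
\bibitem{H1}S A Hayward, Involute, minimal, outer and increasingly trapped spheres (arXiv:0905.3950)
\bibitem{H2}S A Hayward, Involute, minimal, outer and increasingly trapped surfaces (arXiv:0906.2528)
\bibitem{Kap}N Kapouleas, J. Differential Geom. {\bf 106}, 393 (2017)
\bibitem{Nad}N Nadirashvili, Invent. Math. {\bf 126}, 457 (1996)
\bibitem{Nash}J Nash, Ann. Math. {\bf 60}, 383 (1954)
\bibitem{BF}I Booth \& S Fairhurst, Phys. Rev. {\bf D75}, 084019 (2007)
\end{thebibliography}
\end{document}
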